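# A short proof that the $\mathcal N=1$ super loop equations are super Virasoro constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchard and Osuga proved that the abstract super loop equations on a local super spectral curve have a unique solution respecting the polarization, and that its coefficients are those of the free energy of a super Airy structure. We give a short, self-contained proof, valid for every admissible dilaton shift and every polarization, on regular and irregular curves. The equivalence of the two systems reduces to the Leibniz rule. Existence and uniqueness reduce to one equation for an Euler operator.

## 1. Introduction

**Previous results.** The theorem we prove is due to Bouchard and Osuga [BO, Theorem 4.4 and Corollary 4.5]; numbering refers to the arXiv version. Their proof has three steps.

1. They expand the polarized super Virasoro operators in modes, which gives four tables of coefficients, and derive six families of equations for the free energy.
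2. They expand the loop equations and recover the same tables by residue computations, several of which are left to the reader.
3. They obtain existence from the brackets of an extended super Virasoro algebra and from the general existence theorem of [BCHORS], the super version of the Kontsevich–Soibelman theorem [KS].

To my knowledge, no simpler proof of this statement has appeared. Osuga [O] uses the same method for other twists. Aghaei, Kramer, Orantin and Osuga [AKOO] derive loop equations from super Virasoro constraints on super Riemann surfaces, using a general theory of partial Airy ideals (see also [BBD]). The preprint [Q] constructs super Virasoro constraints as residues of a supercurrent.

**What is new.** The contribution is a proof that removes steps 1 and 2 and replaces step 3 by a direct argument. It uses no result of [BO] and no theorem on Airy structures.

* The constraints, including their constant term, are plain products of free fields at the distinct points $z$ and $-z$. Such products need no normal ordering, so they keep their form under a change of polarization. The loop equations then become the constraints through four exact identities, valid for *every* free energy (Proposition 2). We compute no table of coefficients and treat no low-order case separately.
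* A single combination of the constraints has exactly one solution, and a few lines show that this solution satisfies all of them.

**Credit for the tools.** Writing loop equations with currents and loop insertion operators goes back to matrix models [DVV, AIMZ]. For bosonic topological recursion this idea is used in [M, BBCCN, BKS]. Combining constraints into one Euler-type equation is the cut-and-join idea of Alexandrov [A]. The lowest-degree argument in §4.4 is a form of the one in [KS, BCHORS]. The reduction in §4.1 is noted in [BO, §4.3].

## 2. Statement

### 2.1 The curve

A local super spectral curve is given by complex numbers $\tau_l$, $\phi_{kl}$ ($k,l\ge1$) and $\psi_{kl}$ ($k,l\ge0$) such that
$$(\tau_1,\tau_3)\neq(0,0),\qquad \phi_{kl}=\phi_{lk},\qquad \psi_{00}=0,\qquad \psi_{kl}+\psi_{lk}+\psi_{0k}\psi_{0l}=0. \tag{1}$$
Let $\epsilon\in\{1,3\}$ be the least odd $l$ with $\tau_l\ne0$. The curve is *regular* if $\epsilon=3$ and *irregular* if $\epsilon=1$.

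Let $\Theta=\Theta_z$ be a commuting symbol with $\Theta^2=z\,dz$, and put $\mathcal D_z(f\Theta)=df\,\Theta$. Let $\sigma$ be pullback by $z\mapsto-z$; it negates $dz$ and fixes $\Theta$. For $l\ge1$ and $j\ge0$ put
$$d\xi_l=z^{l-1}dz,\qquad d\xi_{-l}=\Big(z^{-l-1}+\sum_{k\ge1}\frac{\phi_{lk}}{l}z^{k-1}\Big)dz,$$
$$\eta_l=z^{l-1}\Theta,\qquad \eta_{-j}=\Big(z^{-j-1}+\sum_{k\ge0}\psi_{jk}z^{k-1}\Big)\Theta .$$
The initial correlators are $\omega_{0,1|0}=\sum_l\tau_l\,d\xi_l$ and
$$\omega_{0,2|0}(z,u)=\Big(\frac1{(z-u)^2}+\sum_{k,l\ge1}\phi_{kl}z^{k-1}u^{l-1}\Big)dz\,du,$$
$$\omega_{0,0|2}(z,u)=\Big(\frac{u+z}{u-z}+\sum_{k,l\ge0}\frac{\psi_{kl}-\psi_{lk}}{1+\delta_{kl,0}}z^ku^l\Big)\frac{\Theta_z\Theta_u}{2zu}.$$
These two are symmetric and antisymmetric respectively. By (1), their expansions for $|z|<|u|$ are
$$\omega_{0,2|0}=\sum_{l\ge1}l\,d\xi_l(z)\,d\xi_{-l}(u),\qquad \omega_{0,0|2}=\tfrac12\eta_0(z)\eta_0(u)+\sum_{l\ge1}\eta_l(z)\eta_{-l}(u). \tag{2}$$

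### 2.2 The loop equations

A *system of correlators respecting the polarization* consists of the initial correlators and, for $m$ even, $n+m\ge1$ and $2g+n+m>2$, finite sums
$$\omega_{g,n|m}=\sum_{i_p\ge1,\ j_q\ge0}F_{g,n|m}(i_1,\dots,i_n|j_1,\dots,j_m)\prod_{p=1}^n d\xi_{-i_p}(z_p)\prod_{q=1}^m\eta_{-j_q}(u_q). \tag{3}$$
The coefficients are symmetric in the $i_p$ and antisymmetric in the $j_q$. All other correlators are zero. We write $\omega_g(I|K)$, where $I$ and $K$ are the lists of bosonic and fermionic arguments.

We work with *families* $A=(A_g(I|K))_{g,I,K}$, symmetric in $I$ and antisymmetric in $K$. For example, $\omega(z|)$ is the family $\omega_g(z,I|K)$, and $\omega(|z,w)$ is the family $\omega_g(I|z,w,K)$. The variables $z,w$ are smaller than those in $I,K$, so that (2) applies. Define
$$(\hbar A)_g=A_{g-1},\qquad (A*B)_g(I|K)=\sum\pm A_{g_1}(I_1|K_1)\,B_{g_2}(I_2|K_2).$$
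The sum is over $g_1+g_2=g$, $I_1\sqcup I_2=I$ and $K_1\sqcup K_2=K$, with the sign of the shuffle $(K_1,K_2)$. Put
$$\begin{aligned}
Q^B&=\big[\omega(z|)*\omega(w|)+\hbar\,\omega(z,w|)\big]_{w=-z}+\tfrac{1+\sigma}2\big[\mathcal D_z\big(\omega(|z)*\omega(|w)-\hbar\,\omega(|z,w)\big)\big]_{w=-z},\\
Q^F&=(1+\sigma)\big[\omega(z|)*\omega(|w)+\hbar\,\omega(z|w)\big]_{w=-z}.
\end{aligned}$$
These are $\mathcal Q^{BB}+\mathcal Q^{FF}$ and $\mathcal Q^{FB}$ of [BO]. The *super loop equations* require, for all $g,I,K$,
$$\begin{aligned}
(1+\sigma)\,\omega(z|)&=O(1)\,dz, &\qquad Q^B&=O(z^{\epsilon-1})\,dz^2,\\
(1+\sigma)\,\omega(|z)&=O(1)\,\Theta, & Q^F&=O(z^{\epsilon-2})\,dz\,\Theta .
\end{aligned} \tag{L}$$

### 2.3 The constraints

Let $R=\mathbb C[\hbar^{\pm1}][x_1,x_2,\dots;\theta_0,\theta_1,\dots]$, with $x_a$ even and $\theta_a$ odd. Derivatives act from the left, and $[\,,]$ is the supercommutator. Define the *modes* by $J_0=0$, $\Gamma_0=\frac12\theta_0+\hbar\partial_{\theta_0}$ and, for $a\ge1$,
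$$J_a=\hbar\partial_{x_a},\qquad J_{-a}=ax_a,\qquad \Gamma_a=\hbar\partial_{\theta_a},\qquad\Gamma_{-a}=\theta_a .$$
Then $[J_a,J_b]=\hbar a\delta_{a+b,0}$, $[\Gamma_a,\Gamma_b]=\hbar\delta_{a+b,0}$ and $[J_a,\Gamma_b]=0$. Normal ordering moves positive modes to the right, with the usual sign, and ${:}\Gamma_0\Gamma_0{:}=0$. We write $S_k$ for the operators $L_k$ ($k$ even) and $G_k$ ($k$ odd) of [BO]:
$$S_k=\begin{cases}\displaystyle\sum_{a+b=k}(-1)^a\Big(-\frac12{:}J_aJ_b{:}+\frac{b-a}4{:}\Gamma_a\Gamma_b{:}\Big)+\frac\hbar4\delta_{k,0},&k\text{ even},\\[2mm]\displaystyle-\sum_{a+b=k}(-1)^aJ_a\Gamma_b,&k\text{ odd}.\end{cases}\tag{4}$$
For an operator $X$ put $\tilde X=\Phi X\Phi^{-1}$, where
$$\Phi=e^U,\qquad U=\frac1\hbar\Big(\sum_{l\ge1}\frac{\tau_l}{l}J_l+\sum_{k,l\ge1}\frac{\phi_{kl}}{2kl}J_kJ_l+\sum_{k,l\ge0}\frac{\psi_{kl}}2\Gamma_k\Gamma_l\Big).$$
The operator $U$ strictly lowers the sum of the indices in a monomial, so $\Phi$ is a well-defined invertible operator on $R$.

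Give $x_a$ and $\theta_a$ degree $1$, and give $\hbar$ degree $2$. A *free energy* is an even series $F=\sum_{d\ge1}F^{(d)}$, with $F^{(d)}\in R$ of degree $d$, such that $F$ vanishes at $x=\theta=0$ and $\hbar F$ has no negative power of $\hbar$. Equivalently,
$$F=\sum_{g,n,m}\frac{\hbar^{g-1}}{n!\,m!}\sum_{i,j}F_{g,n|m}(i_1,\dots,i_n|j_1,\dots,j_m)\,x_{i_1}\cdots x_{i_n}\theta_{j_1}\cdots\theta_{j_m} \tag{5}$$
with coefficients as in (3). Thus (3) and (5) put free energies and systems of correlators in bijection. The *constraints* on $Z=e^F$ are
$$J_{2i}Z=\Gamma_{2i-1}Z=0\quad(i\ge1),\qquad\quad \tilde S_kZ=0\quad(k>-\epsilon). \tag{C}$$
These operators form the super Airy structure $\mathcal{S_A}$ of [BO], and (C) defines its free energy.

### 2.4 The theorem

**Theorem.** *Fix any data satisfying (1).*

**(a)** *A system of correlators (3) satisfies (L) if and only if the free energy (5) with the same coefficients satisfies (C).*

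**(b)** *Exactly one free energy satisfies (C).*

**(c)** *Hence (L) has exactly one solution respecting the polarization, and its coefficients are those of the free energy of $\mathcal{S_A}$. This solution is computed by the $\mathcal N=1$ super topological recursion (§5).*

**Conventions.** The two values of $\epsilon$ are interchanged in the statement of [BO, Proposition 4.3]; we use those of its proof. Definition 2.8 of [BO] displays (L) for $\epsilon=3$. For $\epsilon=1$ we use the shift by two prescribed at the end of their Appendix A.3. The few equations in (L) that involve only initial correlators hold automatically, by (c), so it does not matter whether one imposes them.

## 3. The loop equations are the constraints

### 3.1 Products of fields

Put
$$J(z)=\sum_aJ_az^{-a-1}dz,\qquad \Gamma(z)=\sum_a\Gamma_az^{-a-1}\Theta .$$
Summing geometric series for $|w|<|z|$ gives
$$\begin{aligned}J(z)J(w)&={:}J(z)J(w){:}+\hbar\frac{dz\,dw}{(z-w)^2},\\ \Gamma(z)\Gamma(w)&={:}\Gamma(z)\Gamma(w){:}+\frac\hbar2\,\frac{z+w}{z-w}\,\frac{\Theta_z\Theta_w}{zw}.\end{aligned} \tag{6}$$
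Each polynomial is killed by all modes of large index. So a product of two fields, applied to a polynomial, lies in $R[[z,w]][z^{-1},w^{-1},(z-w)^{-1}]$, apart from the form symbols. We may therefore set $w=-z$.

**Lemma 1.** *We have*
$$\begin{aligned}
\big[J(z)J(w)\big]_{w=-z}+\tfrac{1+\sigma}2\big[\mathcal D_z\Gamma(z)\Gamma(w)\big]_{w=-z}&=-2\sum_{k\text{ even}}S_k\,z^{-k-2}dz^2,\\
(1+\sigma)\big[J(z)\Gamma(w)\big]_{w=-z}&=-2\sum_{k\text{ odd}}S_k\,z^{-k-2}dz\,\Theta .
\end{aligned}$$
*The same identities hold for $\tilde J,\tilde\Gamma,\tilde S_k$.*

*Proof.* At $w=-z$, the coefficients of $z^{-k-2}$ in the three normally ordered products are
$$\sum_{a+b=k}(-1)^b{:}J_aJ_b{:},\qquad \sum_{a+b=k}(-1)^b(a+1){:}\Gamma_a\Gamma_b{:},\qquad -\sum_{a+b=k}(-1)^bJ_a\Gamma_b .$$
The first vanishes for odd $k$, by symmetry. In the second, $\frac{1+\sigma}2$ keeps the even $k$, and antisymmetry then replaces $a+1$ by $(a-b)/2$. In the third, $1+\sigma$ keeps and doubles the odd $k$. Each scalar term in (6) contributes $-\hbar\,dz^2/(4z^2)$ to the first identity. Comparing with (4) proves both identities.

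Conjugation by $\Phi$ respects products and does not act on $z$ or $w$. This gives the last claim. ∎

### 3.2 The conjugated fields

The operator $U$ commutes with the positive modes. For the other modes, the mode relations and (1) give
$$[U,J_{-l}]=\tau_l+\sum_k\frac{\phi_{kl}}kJ_k,\qquad [U,\Gamma_{-j}]=\frac12\sum_k(\psi_{kj}-\psi_{jk})\Gamma_k,$$
$$[U,[U,\Gamma_{-j}]]=-\sum_k\psi_{0j}\psi_{0k}\Gamma_k=\sum_k(\psi_{kj}+\psi_{jk})\Gamma_k ,$$
where $l\ge1$ and $j\ge0$. All further commutators with $U$ vanish. Hence $\tilde J_{-l}=J_{-l}+[U,J_{-l}]$ and $\tilde\Gamma_{-j}=\Gamma_{-j}+\sum_k\psi_{kj}\Gamma_k$. In terms of fields,
$$\begin{aligned}
\tilde J(z)&=\omega_{0,1|0}(z)+\sum_{l\ge1}l\,x_l\,d\xi_l(z)+\hbar\delta^B_z,&\quad\delta^B_z&=\sum_{l\ge1}d\xi_{-l}(z)\,\partial_{x_l},\\
\tilde\Gamma(z)&=\tfrac12\theta_0\eta_0(z)+\sum_{l\ge1}\theta_l\,\eta_l(z)+\hbar\delta^F_z,&\delta^F_z&=\sum_{j\ge0}\eta_{-j}(z)\,\partial_{\theta_j}.
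\end{aligned}\tag{7}$$
These fields raise degree by $0$ or $1$. So they and the $\tilde S_k$ act degree by degree on series such as $Z$, and Lemma 1 remains valid there.

### 3.3 The Leibniz rule

Define the generating series $\langle A\rangle$ of a family $A$ as follows. In $A_g(z_1,\dots,z_n|u_1,\dots,u_m)$, replace $d\xi_{-i}(z_p)$ by $x_i$ and $\eta_{-j}(u_q)$ by $\theta_j$, keeping the order of the arguments. Then sum with weights $\hbar^g/(n!\,m!)$. By symmetry in $I$ and antisymmetry in $K$, the following hold.

1. $\langle A\rangle$ determines $A$.
2. $\langle\hbar A\rangle=\hbar\langle A\rangle$ and $\langle A*B\rangle=\langle A\rangle\langle B\rangle$. Indeed, the sign of a shuffle cancels the sign from reordering the $\theta_j$, so all $\binom n{n_1}\binom m{m_1}$ splittings of given sizes contribute equally.
3. $\delta^B_z\langle A\rangle$ and $\delta^F_z\langle A\rangle$ are the series of the families $A_g(z,I|K)$ and $A_g(I|z,K)$.

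**Proposition 2.** *Let $F$ be any free energy, $Z=e^F$, and $\omega$ the system with the same coefficients. Then*
$$\begin{aligned}
Z\,\langle(1+\sigma)\omega(z|)\rangle&=2\sum_{a\text{ even}}(\tilde J_aZ)\,z^{-a-1}dz,&\quad Z\,\langle Q^B\rangle&=-2\sum_{k\text{ even}}(\tilde S_kZ)\,z^{-k-2}dz^2,\\
Z\,\langle(1+\sigma)\omega(|z)\rangle&=2\sum_{a\text{ odd}}(\tilde\Gamma_aZ)\,z^{-a-1}\Theta,& Z\,\langle Q^F\rangle&=-2\sum_{k\text{ odd}}(\tilde S_kZ)\,z^{-k-2}dz\,\Theta .
\end{aligned}$$

*Proof.* Apply (7) to $Z$. By (2), the multiplication terms are the series of the initial correlators. By property 3, the terms $\hbar\delta^B_zF$ and $\hbar\delta^F_zF$ are the series of the remaining ones. Thus
$$\tilde J(z)Z=Z\,\langle\omega(z|)\rangle,\qquad\tilde\Gamma(z)Z=Z\,\langle\omega(|z)\rangle .$$
Applying $1+\sigma$ gives the two identities on the left.

Now apply a second field. The Leibniz rule and properties 2 and 3 give
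$$\begin{aligned}
\tilde J(z)\tilde J(w)Z&=Z\,\langle\omega(z|)*\omega(w|)+\hbar\,\omega(w,z|)\rangle,\\
\tilde J(z)\tilde\Gamma(w)Z&=Z\,\langle\omega(z|)*\omega(|w)+\hbar\,\omega(z|w)\rangle,\\
\tilde\Gamma(z)\tilde\Gamma(w)Z&=Z\,\langle\omega(|z)*\omega(|w)+\hbar\,\omega(|w,z)\rangle,
\end{aligned}$$
with both sides expanded for $|w|<|z|$. We have $\omega(w,z|)=\omega(z,w|)$ and $\omega(|w,z)=-\omega(|z,w)$. Substituting into Lemma 1 gives the two identities on the right. ∎

**Proof of (a).** The series $Z$ is invertible and independent of $z$. By Proposition 2 and property 1, the linear loop equations say that $\tilde J_aZ=0$ for even $a>0$ and $\tilde\Gamma_aZ=0$ for odd $a>0$. Positive modes are unchanged by conjugation, so these are the linear constraints. The quadratic loop equations say that $\tilde S_kZ=0$ for even $k\ge1-\epsilon$ and odd $k\ge2-\epsilon$, that is, for all $k>-\epsilon$. ∎

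## 4. Solving the constraints

### 4.1 The linear constraints

Put $y_a=x_a$ for odd $a\ge1$ and $y_a=\theta_a$ for even $a\ge0$. Let $R'=\mathbb C[\hbar^{\pm1}][y_0,y_1,\dots]$. The linear constraints say exactly that $F$ involves only the $y_a$.

Each quadratic term of (4) contains either two or none of the modes $J_{\rm even}$, $\Gamma_{\rm odd}$. For $k\ge-2$, a term of the first kind kills $R'$, because it contains a positive mode, or $J_0=0$, or $\Gamma_{-1}^2=0$. So for $k\ge-2$ the operator $S_k$ preserves $R'$ and acts there as
$$L_k=\frac12\sum_{a+b=k}{:}J_aJ_b{:}+\frac14\sum_{a+b=k}(b-a){:}\Gamma_a\Gamma_b{:}+\frac\hbar4\delta_{k,0}\qquad\text{or}\qquad G_k=\sum_{a+b=k}J_a\Gamma_b,$$
according as $k$ is even or odd. Here, and for the rest of §4, *$J$ carries only odd indices and $\Gamma$ only even indices*. The operators $\Phi^{\pm1}$ also preserve $R'$, since they commute with the positive modes. We now work on $R'$.

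### 4.2 One equation

Write $\Phi=\Phi_0\Phi_\tau$, where $\Phi_\tau$ is the exponential of the first sum in $U$. Conjugation by $\Phi_\tau$ adds $\tau_l$ to $J_{-l}$. The factor $\Phi_0$ preserves degree and commutes with the positive modes. Hence, for $k>-\epsilon$,
$$\tilde S_k=\hbar\sum_{l\ge\epsilon\text{ odd}}\tau_l\,\partial_{y_{k+l}}+P_k,\qquad P_k=\Phi_0S_k\Phi_0^{-1}.$$
No term quadratic in $\tau$ occurs, because $k+l>0$ for all $l\ge\epsilon$. The operator $P_k$ raises degree by $2$.

Define coordinates $t_k$ ($k>-\epsilon$), of the parity of $k$, by
$$y_a=\tau_\epsilon t_{a-\epsilon}+\tau_{\epsilon+2}t_{a-\epsilon-2}+\cdots\qquad(a\ge1),$$
where terms with $t$-index at most $-\epsilon$ are omitted. This change of variables is triangular, and it is invertible because $\tau_\epsilon\ne0$. With $\partial_k=\partial/\partial t_k$, the chain rule gives
$$\tilde S_k=\hbar\partial_k+P_k\qquad(k>-\epsilon). \tag{8}$$

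Put $N=\sum t_k\partial_k$ and $P=\sum t_kP_k$. Both sums are finite on each polynomial. The constraints imply the single equation
$$\sum_{k>-\epsilon}t_k\tilde S_kZ=0,\qquad\text{that is,}\qquad N(\hbar F)=-e^{-F}P(e^F). \tag{9}$$

**Lemma 3.** *Exactly one free energy in the variables $y_a$ satisfies (9).*

*Proof.* The operator $N$ multiplies a monomial by its number of $t$-factors. It is therefore bijective on the ideal $\mathfrak t$ generated by the $t_k$. The only other variable is the odd variable $y_0$. So an even polynomial lies in $\mathfrak t$ exactly when it vanishes at $y=0$.

Since $P$ raises degree by $3$, the part of (9) of degree $d+2$ expresses $N(\hbar F^{(d)})$ through $F^{(1)},\dots,F^{(d-1)}$. That expression is an even element of $\mathfrak t$. By induction it has no negative power of $\hbar$. Indeed, $P$ is built from $\hbar$, the variables and the operators $\hbar\partial$, and $e^{-F}\circ\hbar\partial\circ e^F=\hbar\partial+\partial(\hbar F)$. So each $F^{(d)}$ exists, is unique, and has the required form. ∎

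This proves uniqueness in (b). Together with (a), it already gives the equality of coefficients in [BO, Theorem 4.4]. For existence we show that (9) implies every constraint.

### 4.3 The brackets

**Lemma 4.** *For $k,l>-\epsilon$ we have $[\tilde S_k,\tilde S_l]=\hbar c_{kl}\tilde S_{k+l}$ on $R'$, where the constant $c_{kl}$ vanishes if $k+l\le-\epsilon$.*

*Proof.* We may drop the conjugation by $\Phi$. What remains are the Neveu–Schwarz relations, which we verify. Let $n,m\ge-2$ be even and $r,s\ge-1$ be odd. The mode relations give
$$\begin{aligned}[L_n,J_a]&=-\hbar aJ_{a+n},&\quad [L_n,\Gamma_b]&=-\hbar(b+\tfrac n2)\Gamma_{b+n},\\ [G_r,J_a]&=-\hbar a\Gamma_{a+r},& [G_r,\Gamma_b]&=\hbar J_{b+r}.\end{aligned}$$
Applying these to $G_s=\sum_{a+b=s}J_a\Gamma_b$ term by term gives
$$\begin{aligned}
[L_n,G_s]&=-\hbar\sum_{a+b=s}\big(aJ_{a+n}\Gamma_b+(b+\tfrac n2)J_a\Gamma_{b+n}\big)=\hbar(\tfrac n2-s)G_{n+s},\\
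[G_r,G_s]&=\hbar\sum_{a+b=s}\big(J_aJ_{b+r}-a\Gamma_{a+r}\Gamma_b\big)=2\hbar L_{r+s}.
\end{aligned}$$
For the last equality, put each term in normal order and use antisymmetry to replace $-a$ by $\frac12(b-a-r)$. Reordering produces a scalar only when $r+s=0$, and then we may take $(r,s)=(1,-1)$. The two scalars cancel for $a>0$ and are absent for $a<-1$. For $a=-1$ there remains $\Gamma_0^2=\hbar/2$, which is the constant term of $2L_0$.

For $[L_n,L_m]$ we may assume $n>m$, so $n\ge0$. Since $2\hbar L_m=[G_{-1},G_{m+1}]$, the Jacobi identity gives
$$[L_n,L_m]=\tfrac12(\tfrac n2+1)[G_{n-1},G_{m+1}]+\tfrac12(\tfrac n2-m-1)[G_{-1},G_{n+m+1}]=\hbar(n-m)L_{n+m}.$$
Finally, $k+l\le-\epsilon$ occurs only for $[L_{-2},L_{-2}]$ and $[L_{-2},G_{-1}]$, and both vanish. ∎

### 4.4 Proof of (b)

Let $F$ be the solution of (9), and put $E_k=\tilde S_kZ$ for $k>-\epsilon$. Suppose some $E_k$ is nonzero. Let $d$ be the least degree occurring in any of them, and let $e_k$ be the part of $E_k$ of degree $d$. Only finitely many $e_k$ are nonzero. By Lemma 4,
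$$\tilde S_lE_k-(-1)^{kl}\tilde S_kE_l=\hbar c_{lk}E_{k+l}.$$
The right side has no term of degree below $d+2$. By (8), the part of degree $d+1$ therefore reads
$$\partial_le_k=(-1)^{kl}\partial_ke_l .$$
Equation (9) gives $\sum_kt_ke_k=0$. Applying $\partial_l$, we get
$$0=e_l+\sum_k(-1)^{kl}t_k\partial_le_k=(1+N)e_l .$$
Since $1+N$ is injective, every $e_l$ is zero. This contradicts the choice of $d$. So $Z$ satisfies (C). ∎

## 5. The recursion

The first assertion of (c) follows from (a) and (b). It remains to derive the residue formulas, which we do by the usual argument, as in [BO, Appendix A.1].

The form $\Delta=(1-\sigma)\omega_{0,1|0}$ vanishes to order exactly $\epsilon-1$. Let $Q^B_\circ$ and $Q^F_\circ$ be $Q^B$ and $Q^F$ with the terms containing $\omega_{0,1|0}$ deleted. Let $f(z)$ be a non-initial correlator $\omega_g(z,I|K)$ or $\omega_g(I|z,K)$. The deleted terms of $Q^B_g(I|K)$ or $Q^F_g(I|K)$, respectively, are
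$$\omega_{0,1|0}\cdot\sigma f+\sigma\omega_{0,1|0}\cdot f=-\Delta f+\omega_{0,1|0}\cdot(1+\sigma)f .$$
The form $(1+\sigma)f$ is regular and $\sigma$-invariant, so it is $O(z)\,dz$ or $O(1)\,\Theta$. Also $\omega_{0,1|0}=O(z^{\epsilon-2})\,dz$. The last term therefore lies within the error allowed in (L). Dividing by $\Delta$ gives, respectively,
$$f=Q^B_\circ/\Delta+O(1)\,dz,\qquad f=Q^F_\circ/\Delta+O(z^{-1})\,\Theta .$$

For $l\ge1$ we have $\operatorname{Res}z^ld\xi_{-i}=\delta_{il}$ and $\operatorname{Res}\eta_l\eta_{-j}=\delta_{jl}$, and these pairings kill the error terms. Hence
$$\begin{aligned}
\omega_g(v,I|K)&=\operatorname*{Res}_{z=0}\frac{\sum_{l\ge1}z^l\,d\xi_{-l}(v)}{\Delta(z)}\,(Q^B_\circ)_g(I|K),\\
\hat\omega_g(I|v,K)&=\operatorname*{Res}_{z=0}\frac{\sum_{l\ge1}\eta_l(z)\,\eta_{-l}(v)}{\Delta(z)}\,(Q^F_\circ)_g(I|K),
\end{aligned}$$
where $\hat\omega$ is $\omega$ without its $\eta_0(v)$-component. Antisymmetry restores that component: $F_{g,n|m}(\dots|0,j,\dots)=-F_{g,n|m}(\dots|j,0,\dots)$, which is zero for $j=0$. The right sides involve only correlators with smaller $2g+n+m$.

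By (2), the two numerators are $\int_0^z\omega_{0,2|0}(v,\cdot)$ and $\omega_{0,0|2}(z,v)-\frac12\eta_0(z)\eta_0(v)$. So this is the $\mathcal N=1$ super topological recursion of [BO, Proposition 3.1]. The theorem is proved. ∎

**Remark (several components).** The theorem of [BO] is stated for one component, and their Remark 4.6 mentions several. To treat these, attach a component label to each variable, mode and basis form. Read $\phi_{kl}$ and $\psi_{kl}$ as matrices with $\phi_{kl}=\phi_{lk}^{T}$, $\psi_{00}=0$ and $\psi_{kl}+\psi_{lk}^T+\psi_{0k}^T\psi_{0l}=0$. Operators $S_k$ with different labels supercommute, and §§3–4 apply with one change: the kernel of $N$ now contains even products of the zero-mode variables. So (a) holds as stated, and (b) holds once the part of $F$ depending only on those variables is prescribed. A zero-mode ambiguity of this kind also appears in [AKOO].
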